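\documentclass[a4paper,oneside,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\pdnu}{\pd_{\bm n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\bm v}
\newcommand{\FF}{\bm F}
\newcommand{\Gv}{\Gamma_{\bm v}}
\newcommand{\Gp}{\Gamma_{\varphi}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Finite time blow-up and non-existence of global weak solutions for a Cahn--Hilliard--Darcy system modelling tumour growth}
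\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Cahn--Hilliard--Darcy tumour model with chemotaxis and active transport, in which the divergence of the velocity is determined by the mass exchange between tumour and healthy tissue. Global weak solutions are known to exist when this volume source is prescribed or bounded. We show that they can fail to exist for the linear growth laws with which the model was formulated. If the chemical species induces a loss of volume, then in a ball, and for every smooth radial initial phase field, a sufficiently concentrated radial dose of the species leads to blow-up in finite time. No weak solution, symmetric or not, survives the blow-up time. In three dimensions the dose may have arbitrarily small mass. In two dimensions we identify the sharp critical mass and show that the phase field itself becomes unbounded. The proof rests on an $L^1$-estimate for the Cahn--Hilliard equation that is uniform in the concentration of the species, and on a weak-strong uniqueness principle that needs no energy inequality.
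\end{abstract}

\section{Introduction}
Phase field models describe a tumour and its host tissue as two fluids which move through a porous matrix and exchange mass under the influence of a chemical species. A standard model of this kind is due to Garcke, Lam, Sitka and Styles \cite{GLSS}. For constant mobilities it takes the following form in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^d$ is bounded and smooth and $d\in\{2,3\}$:
\begin{subequations}\label{CHD}
\begin{align}
\div\vv&=\Gv,\\
\vv&=-K(\nabla p-(\mu+\chi\sigma)\nabla\varphi),\label{Darcy}\\
\pd_t\varphi+\div(\varphi\vv)&=\Delta\mu+\Gp,\\
\mu&=\Psi'(\varphi)-\Delta\varphi-\chi\sigma,\\
\pd_t\sigma+\div(\sigma\vv)&=D\Delta\sigma-\eta\Delta\varphi-\mathcal S.\label{nutrient}
\end{align}
\end{subequations}
The phase field $\varphi$ is close to $1$ in the tumour and to $-1$ in healthy tissue, and $\mu$ is its chemical potential. The concentration of the species, which we call the nutrient, is $\sigma$. The velocity and the pressure of the mixture are $\vv$ and $p$. The constants $K$, $D$, $\chi$ and $\eta$ measure permeability, diffusion, chemotaxis and active transport. The mobility of $\varphi$ and the two interface parameters have been absorbed into the units and into the potential $\Psi$. As in \cite{GL}, we impose
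\begin{subequations}\label{bdy}
\begin{gather}
\pdnu\varphi=\pdnu\mu=\vv\cdot\bm n=0,\quad D\pdnu\sigma=b(\sigma_\infty-\sigma)\quad\text{on }\pd\Omega\times(0,T),\\
\varphi(0)=\varphi_0,\quad\sigma(0)=\sigma_0\quad\text{in }\Omega.
\end{gather}
\end{subequations}

In the derivation of the model, $\Gp$ and the rate $\gamma$ at which volume is created are both multiples of one mass exchange rate $\Gamma$. In particular $\gamma=\alpha\Gamma$. When the total mass is conserved, $\alpha$ is the specific volume of the tumour minus that of the healthy tissue, and it can have either sign. The two usual choices are the proliferation law of \cite{GLSS},
\begin{equation}\label{law1}
\Gamma=h(\varphi)(\lambda_p\sigma-\lambda_a),\quad\mathcal S=\lambda_ch(\varphi)\sigma,\quad\text{with e.g. }h(\varphi)=\min\{1,\max\{0,\tfrac12(1+\varphi)\}\},
\end{equation}
and the reaction law of \cite{HZO},
\begin{equation}\label{law2}
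\Gamma=\mathcal S=f(\varphi)(D\sigma+\chi(1-\varphi)-\mu),\quad f\ge0.
\end{equation}
The condition $\vv\cdot\bm n=0$ forces $\Gv$ to have mean zero, so we set
\begin{equation}\label{Gv}
\Gv=\gamma(\varphi,\mu,\sigma)-\kappa\int_\Omega\gamma(\varphi,\mu,\sigma)\dx,\qquad\int_\Omega\kappa\dx=1.
\end{equation}
The weight $\kappa$ is at our disposal. If it is supported in a thin layer at the boundary, then $\Gv=\gamma$ outside that layer.

Garcke and Lam \cite{GL} constructed global weak solutions for source terms $\Gp$ and $\mathcal S$ of the types \eqref{law1} and \eqref{law2}. They had to take for $\Gv$ a given function, as in \cite{JWZ}, because a solution-dependent $\Gv$ puts cubic terms such as $\Gv\sigma^2$ into the energy identity. To our knowledge, the later global existence results with a solution-dependent volume source all keep that source bounded. In \cite{GL2} the nutrient equation is simplified so that a comparison principle applies. Boundedness is a hypothesis for the Brinkman model in \cite{EG} and for the multiphase models in \cite{KS}. In \cite{GLRS,Sch} there is no nutrient, and $\varphi$ is confined by a singular potential. This leaves the question whether the restriction is technical, that is, whether \eqref{CHD}--\eqref{bdy} with \eqref{Gv} and a law of linear growth always has a global weak solution.

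We prove that it does not. For \eqref{law1}, smooth solutions blow up in finite time whenever $\alpha\lambda_p<0$, for all values of the remaining constants. This covers a nutrient feeding a tumour that is denser than its host. It also covers a cytotoxic agent ($\lambda_p<0$, $\alpha>0$) that shrinks the tumour. The data can be chosen with $\abs{\varphi_0}\le1$ and $\sigma_0\ge0$, and after the blow-up time there is no weak solution in the class of \cite{GL}.

The mechanism is a collapse. A loss of volume draws the mixture inwards, and the flow brings in more of the species that caused the loss. Indeed, if $\gamma=-a\sigma$, $\eta=0$ and $\vv$ is a gradient, then \eqref{nutrient} is essentially the parabolic-elliptic Keller--Segel equation. Blow-up for that equation goes back to J\"ager and Luckhaus \cite{JL} and Nagai \cite{Nag}. Keller--Segel fluxes have been added to Cahn--Hilliard models on purpose, see \cite{LRS} and its references, but \eqref{CHD} contains no such flux.

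There are three obstacles to turning this analogy into a proof. First, the source \eqref{law1} is switched off where $\varphi\le-1$, and $\varphi$ solves a fourth order equation forced by $\chi\Delta\sigma$, with $\sigma$ possibly close to a Dirac mass. Second, active transport destroys both the sign of $\sigma$ and the obvious bound on its $L^1$-norm. Third, weak solutions need not be symmetric or satisfy an energy inequality.

For the first two obstacles we use that even a collapsing nutrient moves slowly on the time scale of $\pd_t+\Delta^2$. As a result, $-\Delta\varphi-\chi\sigma$ is locally small in $L^1$, however concentrated $\sigma$ may be. Kato's inequality \cite{Kato} then shows that almost all of the dose sits where $\varphi$ is large, and a local version of Nagai's moment argument applies. For the third obstacle we estimate differences of solutions in $L^2$, as was done in two dimensions in \cite{Gio}. We treat the quadratic part of the Darcy velocity by interpolation, which avoids the energy inequality used in \cite{HWW}.

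Section \ref{sec:main} contains the assumptions and the theorems. Radial solutions are constructed in Section \ref{sec:local} and estimated in Section \ref{sec:apriori}. Blow-up is proved in Section \ref{sec:blowup}, and non-existence of weak solutions in Section \ref{sec:unique}. Section \ref{sec:2D} is devoted to the critical mass in two dimensions. In Section \ref{sec:disc} we comment on other flow laws and on the cases that remain open.

\paragraph{Notation.}
We abbreviate $L^s=L^s(\Omega)$ and $L^s(X)=L^s(0,T;X)$, and similarly for Sobolev spaces. The ball $B_r$ is centred at the origin, $\omega:=\abs{\pd B_1}$ and $f^\pm:=\max\{\pm f,0\}$. A radial function is identified with its profile in $r=\abs x$, and $f_r$ is its radial derivative. We write $\Gp$, $\gamma$, $\mathcal S$ also for these functions evaluated along a solution, and we put
\[
w:=-\Delta\varphi.
\]

\paragraph{Useful preliminaries.}
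Let $E(t)$ be the semigroup generated by $-\Delta^2$ with $\pdnu u=\pdnu\Delta u=0$. Let $P(t)$ be the one generated by $D\Delta$ with $D\pdnu u+bu=0$. Both are self-adjoint, and on a ball they preserve radial symmetry. With $l=4$ for $E$ and $l=2$ for $P$, their kernels satisfy, for all multi-indices $i,j$,
\[
\abs{\pd_x^i\pd_y^jG(x,y,t)}\le Ct^{-(d+\abs i+\abs j)/l}\exp\big(-c(\abs{x-y}^l/t)^{1/(l-1)}\big),\qquad0<t\le1.
\]
See \cite{EI} for $j=0$; the general case follows from symmetry and the semigroup property. Hence, for $G\in\{E,P\}$, $1\le s\le\infty$ and $0<t\le1$,
\begin{equation}\label{smooth}
\norm{\nabla^jG(t)f}_{L^\infty}\le Ct^{-\frac{j+d/s}{l}}\norm f_{L^s},\qquad
\norm{\nabla^jG(t)\div\FF}_{L^\infty}\le Ct^{-\frac{j+1+d/s}{l}}\norm\FF_{L^s},
\end{equation}
where $G(t)\div\FF:=-\int_\Omega\nabla_yG(\cdot,y,t)\cdot\FF(y)\dd y$. Moreover $E(t)$ is bounded on $L^1$, uniformly for $t\le1$. Since $E(t)1=1$, we also have
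\begin{equation}\label{smoothH}
\norm{\Delta^2E(t)f}_{L^\infty}\le Ct^{-1+\vartheta/4}\norm f_{C^\vartheta},\qquad0<\vartheta<1.
\end{equation}

\section{Main results}\label{sec:main}

\begin{assump}\label{assump}\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item The constants satisfy $K,D,\chi>0$, $b\ge0$ and $\eta,\sigma_\infty\in\R$. The source $\Gv$ is given by \eqref{Gv} with $\kappa\in C^\infty(\overline\Omega)$.
\item $\Psi\in C^2(\R)$, $\Psi''$ is locally Lipschitz, and $\abs{\Psi''(\varphi)}\le R_0(1+\abs\varphi^q)$, where $q<2$ if $d=3$ and $q<\infty$ if $d=2$.
\item The functions $\gamma,\Gp,\mathcal S:\R^3\to\R$ are locally Lipschitz, and
\[
\abs\gamma+\abs\Gp+\abs{\mathcal S}\le R_0(1+\abs\varphi+\abs\mu+\abs\sigma).
\]
\item There are $a>0$ and $L\in\R$ such that
\[
\gamma(\varphi,\mu,\sigma)\le-a\sigma+R_0(1+\abs\varphi+\abs\mu)\quad\text{whenever }\varphi\ge L\text{ and }\sigma\ge0.
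\]
\end{enumerate}
\end{assump}

Condition (A2) includes the potentials of quadratic growth for which \eqref{law1} is treated in \cite{GL}. In two dimensions it includes the quartic double well. Condition (A4) holds for \eqref{law1} if $\alpha\lambda_p<0$, with $a=\abs{\alpha\lambda_p}$ and $L=1$. It holds for \eqref{law2} if $\alpha<0$ and $f$ is bounded, Lipschitz and bounded away from zero near $+\infty$.

\begin{defn}[Weak and regular solutions]\label{def}
A weak solution on $(0,T)$ consists of functions
\begin{gather*}
\varphi\in L^\infty(H^1)\cap L^2(H^3),\quad\sigma\in L^\infty(L^2)\cap L^2(H^1),\\
\mu\in L^2(H^1),\quad\vv\in L^2(\bm L^2),\quad p\in L^1(H^1)
\end{gather*}
such that $\pdnu\varphi=0$, the relations \eqref{Darcy} and $\mu=\Psi'(\varphi)+w-\chi\sigma$ hold a.e., and
\begin{align*}
\int_\Omega\vv\cdot\nabla\zeta\dx&=-\int_\Omega\Gv\zeta\dx,\\
\int_\Omega(\varphi(t)-\varphi_0)\zeta\dx&=\int_0^t\!\int_\Omega(\varphi\vv-\nabla\mu)\cdot\nabla\zeta+\Gp\zeta,\\
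\int_\Omega(\sigma(t)-\sigma_0)\zeta\dx&=\int_0^t\!\int_\Omega(\sigma\vv-D\nabla\sigma+\eta\nabla\varphi)\cdot\nabla\zeta-\mathcal S\zeta+\int_0^t\!\int_{\pd\Omega}b(\sigma_\infty-\sigma)\zeta
\end{align*}
for all $\zeta\in C^\infty(\overline\Omega)$ and a.e. $t$. It is called regular if also $\varphi\in L^\infty(W^{2,\infty})$ and $\sigma\in L^\infty(W^{1,\infty})$.
\end{defn}

Every weak solution in the sense of \cite[Defn.~2.1]{GL} is one in this sense. No energy inequality is required.

For the next two theorems let $\Omega=B_R$, let $\kappa$ be radial, and fix any radial $\varphi_0,\sigma_b\in C^\infty(\overline\Omega)$ with $\pdnu\varphi_0=0$. We add to the background $\sigma_b$ a radial Lipschitz function $\rho_0$, the dose:
\[
\sigma_0=\sigma_b+\rho_0.
\]
By Lemma \ref{lem:local} these data have a radial regular solution on a maximal interval $[0,T^*)$.

\begin{thm}[Blow-up and non-existence]\label{thm:main}
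Let Assumption \ref{assump} hold, and let
\[
M>\frac{8\pi D}{a}\quad\text{if }d=2,\qquad M>0\quad\text{if }d=3.
\]
There are $\delta,\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and
\begin{equation}\label{dose}
\norm{\rho_0}_{L^1}\le M+\delta,\qquad\int_{B_\eps}\rho_0\dx\ge M-\delta,
\end{equation}
then
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $T^*\le C\eps^d$;
\item $\limsup_{t\uparrow T^*}\norm{\div\vv(t)}_{L^s}=\infty$ for every $s>d/2$;
\item for $T\ge T^*$ there is no weak solution on $(0,T)$ with data $(\varphi_0,\sigma_0)$.
\end{enumerate}
\end{thm}

For \eqref{law1}, assertion (ii) implies that $\norm{\sigma(t)}_{L^s}$ is unbounded for every $s>d/2$. Nothing is assumed about the values of $\varphi_0$. One may start from healthy tissue, $\varphi_0\equiv-1$, where \eqref{law1} is initially inactive.

\begin{thm}[Critical mass in 2D]\label{thm:2D}
Let $d=2$, assume $(\mathrm{A1})$--$(\mathrm{A3})$, and let $\bar a>0$ be such that $\abs\gamma\le\bar a\abs\sigma+R_0(1+\abs\varphi+\abs\mu)$.
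\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If $M<8\pi D/\bar a$, then there is $T_1>0$ such that $T^*>T_1$ for all $\rho_0$ with $\norm{\rho_0}_{L^1}\le M$.
\item In the situation of Theorem \ref{thm:main}, with $\delta$ and $\eps_0$ small enough,
\[
\lim_{r\to0}\limsup_{t\uparrow T^*}\int_{B_r}\abs{\sigma(t)}\dx\ge\frac{8\pi D}{\bar a},\qquad\limsup_{t\uparrow T^*}\max_{\overline\Omega}\varphi(t)=\infty.
\]
\end{enumerate}
\end{thm}

For \eqref{law1} we can take $\bar a=a$. Thus $8\pi D/\abs{\alpha\lambda_p}$ is exactly the mass above which concentrating the dose drives the life span to zero.

The passage from regular to weak solutions is made by the following result, in which $\Omega$ is any bounded smooth domain.

\begin{thm}[Weak-strong uniqueness]\label{thm:unique}
Assume $(\mathrm{A1})$--$(\mathrm{A3})$. A weak solution and a regular solution on $(0,T)$ with the same initial data have the same $\varphi$, $\mu$, $\sigma$ and $\vv$.
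\end{thm}

\begin{remark}
The change of sign $(\varphi,\mu,\sigma)\mapsto-(\varphi,\mu,\sigma)$ preserves the form of the system and $(\mathrm{A1})$--$(\mathrm{A3})$. So Theorem \ref{thm:main} also holds, with $-\rho_0$ in \eqref{dose}, if $\gamma\le a\sigma+R_0(1+\abs\varphi+\abs\mu)$ for $\varphi\le-L$ and $\sigma\le0$. For \eqref{law2} with $f$ bounded, Lipschitz and $\inf f>0$, global weak existence therefore fails for every $\alpha\ne0$. For $\alpha>0$ the dose is negative.
\end{remark}

\section{Radial regular solutions}\label{sec:local}
Except in Section \ref{sec:ws}, we have $\Omega=B_R$ and all functions are radial. Then $(\mu+\chi\sigma)\nabla\varphi$ is a gradient, and Darcy's law merely defines the pressure. The velocity is $\vv=v\,x/\abs x$, and
\begin{equation}\label{radial}
\omega r^{d-1}v(r)=\int_{B_r}\Gv\dx,\qquad-\omega r^{d-1}\varphi_r(r)=\int_{B_r}w\dx.
\end{equation}
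In particular $\norm\vv_{W^{1,\infty}}\le C\norm\Gv_{L^\infty}$ and $\norm\varphi_{W^{2,\infty}}\le C(\norm\varphi_{L^\infty}+\norm w_{L^\infty})$.

\begin{lemma}\label{lem:approx}
Let $f$ be radial with $\norm f_{W^{1,\infty}}\le1$, and let $0<\ell\le R/4$. There is a smooth radial $f_\ell$ which is constant on $B_\ell$, satisfies $D\pdnu f_\ell+bf_\ell=0$, and obeys
\[
\ell^{-1}\norm{f-f_\ell}_{L^\infty}+\norm{\nabla f_\ell}_{L^\infty}+\ell\norm{\Delta f_\ell}_{L^\infty}\le C.
\]
Moreover $\norm{P(t)f}_{W^{1,\infty}}\le C$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Replace the profile of $f$ by $f(2\ell)$ for $r\le2\ell$ and by $c:=f(R-2\ell)$ for $r\ge R-2\ell$, and mollify it at scale $\ell$. Then add $(bc/D)\,\ell\,g((R-r)/\ell)$, where $g$ is smooth, $g(0)=0$, $g'(0)=1$ and $g=0$ on $[1,\infty)$. This gives $f_\ell$. For the last claim take $\ell=R\sqrt t/4$ and apply \eqref{smooth} to
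\[
P(t)f=P(t)(f-f_\ell)+f_\ell+D\int_0^tP(\tau)\Delta f_\ell\dd\tau.\qedhere
\]
\end{proof}

Let $\mathcal X$ be the space of radial pairs $(\varphi,\sigma)\in W^{2,\infty}\times W^{1,\infty}$ with $\pdnu\varphi=0$, and put
\[
\FF:=\Psi''(\varphi)\nabla\varphi-\varphi\vv.
\]
The integral form of the system is, with the integrands evaluated at time $t'$,
\begin{subequations}\label{mild}
\begin{align}
\varphi(t)&=E(t)\varphi_0+\int_0^tE(t-t')\big(\div(\FF-\chi\nabla\sigma)+\Gp\big)\dd t',\label{mildphi}\\
\sigma(t)-\sigma_\infty&=P(t)(\sigma_0-\sigma_\infty)+\int_0^tP(t-t')\big(-\div(\sigma\vv)+\eta w-\mathcal S\big)\dd t'.
\end{align}
\end{subequations}

\begin{lemma}\label{lem:local}
Assume $(\mathrm{A1})$--$(\mathrm{A3})$. For data in $\mathcal X$ there are $T^*\in(0,\infty]$ and a solution of \eqref{mild} which is a regular solution on $(0,T)$ for all $T<T^*$. It satisfies
\[
(\varphi,\sigma)\in C([0,T^*);H^2\times C(\overline\Omega)),\qquad\sigma\in C((0,T^*);C^1(\overline\Omega)).
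\]
If $T^*<\infty$, then $\norm{(\varphi,\sigma)(t)}_{\mathcal X}$ is unbounded as $t\uparrow T^*$.
\end{lemma}

\begin{proof}
By \eqref{radial}, the expressions $\FF-\chi\nabla\sigma$, $\Gp$ and $-\div(\sigma\vv)+\eta w-\mathcal S$ define maps $\mathcal X\to L^\infty$ that are Lipschitz on bounded sets. By \eqref{smooth}, the integral operators in \eqref{mild} map into $\mathcal X$ with the integrable singularities $(t-t')^{-3/4}$ and $(t-t')^{-1/2}$. The free evolution is bounded in $\mathcal X$, by $\Delta E(t)\varphi_0=E(t)\Delta\varphi_0$ and Lemma \ref{lem:approx}.

The contraction principle in $C_b((0,T];\mathcal X)$ now gives a solution on a time interval that depends only on the norm of the data. This yields $T^*$ and the last assertion, and the continuity properties are read off from \eqref{mild}. Finally, $\varphi$ solves a linear problem for $\pd_t+\Delta^2$ with right-hand side in $L^2((H^1)^*)$. Thus $\varphi\in L^2(H^3)$, and Definition \ref{def} is satisfied.
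\end{proof}

\section{A priori estimates}\label{sec:apriori}
Increasing $q$ if necessary, we assume $1\le q<2$ if $d=3$ and $q\ge2$ if $d=2$. We set
\[
\nu:=\begin{cases}1&\text{if }d=3,\\1/q&\text{if }d=2,\end{cases}\qquad\theta:=\frac{\nu q}2\in[\tfrac12,1),\qquad\beta:=\frac{1-\theta}8.
\]
Note that $\nu(q+1)\le d-\beta$. We work with the unknowns
\[
\rho:=\sigma-\sigma_b,\qquad\psi:=w-\chi\sigma=\mu-\Psi'(\varphi).
\]
The first of them solves
\begin{equation}\label{rho}
\pd_t\rho+\div(\rho\vv)=D\Delta\rho+H,\qquad D\pdnu\rho+b\rho=c_b\ \text{ on }\pd\Omega,
\end{equation}
where $c_b$ is a constant and $H:=D\Delta\sigma_b-\div(\sigma_b\vv)+\eta w-\mathcal S$.

\subsection{Estimates that are uniform in the concentration}

\begin{prop}\label{prop}
Assume $(\mathrm{A1})$--$(\mathrm{A3})$ and let $M>0$. There are $T_0\in(0,1]$ and $C$, independent of $\rho_0$, such that the following holds if $\norm{\rho_0}_{L^1}\le M+1$. For $t<T^*$, $t\le T_0$ and $0<r\le R$,
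\begin{gather}
\abs{\nabla\varphi}+\abs\vv\le C\abs x^{1-d},\qquad\abs\varphi\le C\abs x^{-\nu},\qquad\norm\gamma_{L^1}+\norm H_{L^1}\le C,\label{e:point}\\
\norm{\rho^\pm(t)}_{L^1}\le\norm{\rho_0^\pm}_{L^1}+Ct,\label{e:mass}\\
\norm{\varphi(t)-\varphi_0}_{L^1}\le Ct^{1/2},\label{e:phi}\\
\int_{B_r}\abs{\psi(t)-E(t)\psi(0)}\dx\le C(rt)^\beta.\label{e:psi}
\end{gather}
\end{prop}

\begin{proof}
The function $Y:=\norm\varphi_{L^1}+\norm w_{L^1}+\norm\rho_{L^1}$ is continuous in time. Suppose that $Y\le\Lambda$ on $[0,T]$, where $T<T^*$ and $T\le1$. In Steps 1--4 we prove the estimates on $[0,T]$ with constants depending on $\Lambda$.

\emph{Step 1: pointwise bounds.} By \eqref{radial} we have $\abs{\nabla\varphi}\le C\abs x^{1-d}$. Together with $\norm\varphi_{L^1}\le\Lambda$ this gives $\abs\varphi\le C\abs x^{-\nu}$. Hence $\Psi'(\varphi)$ and $\mu$ are bounded in $L^1$, and by (A3) so are all source terms. Now \eqref{radial} gives the bound for $\vv$, and the bound for $H$ follows. This proves \eqref{e:point}. It also shows that $\abs\FF\le C\abs x^{1-d-2\theta}$, and so
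\begin{equation}\label{e:F}
\int_\Omega\abs x^\theta\abs\FF\dx\le C\int_0^Rr^{-\theta}\dd r\le C.
\end{equation}

\emph{Step 2: mass.} Test \eqref{rho} with $g_k(\rho):=\min\{1,k\rho^+\}$. The diffusion term has the good sign, and the boundary term is at most $\abs{c_b}\abs{\pd\Omega}$. The convection term equals $-\int_\Omega\Gv J_k(\rho)\dx$, where $J_k(z):=\int_0^zyg_k'(y)\dd y$. It vanishes as $k\to\infty$, since $0\le J_k\le1/k$. This gives \eqref{e:mass} for $\rho^+$, and the argument for $\rho^-$ is the same.

\emph{Step 3: modulus of continuity in time.} We claim that for radial Lipschitz $f$ and $0\le t'<t\le T$,
\begin{equation}\label{e:mod}
\Big|\int_\Omega(\sigma(t)-\sigma(t'))f\dx\Big|\le C(t-t')^{1/3}\norm f_{W^{1,\infty}}.
\end{equation}
Let $\norm f_{W^{1,\infty}}\le1$ and take $f_\ell$ from Lemma \ref{lem:approx}. Since $\nabla f_\ell=0$ in $B_\ell$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho f_\ell\dx\Big|=\Big|\int_\Omega\rho(D\Delta f_\ell+\vv\cdot\nabla f_\ell)+Hf_\ell\dx+\int_{\pd\Omega}c_bf_\ell\Big|\le C(\ell^{-1}+\ell^{1-d})\le C\ell^{-2}.
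\]
The left-hand side of \eqref{e:mod} is therefore at most $C\ell+C(t-t')\ell^{-2}$. We choose $\ell=R(t-t')^{1/3}/4$.

\emph{Step 4: the phase field.} Let $\zeta\in C_c^\infty(B_r)$ be radial with $\abs\zeta\le1$, and put $\zeta_\tau:=E(\tau)\zeta$. Interpolating between $s=\infty$ and $s=1$ in \eqref{smooth}, we have for $\lambda\in\{0,\beta\}$
\begin{equation}\label{e:zeta}
\norm{\nabla^j\zeta_\tau}_{L^\infty}\le Cr^\lambda\tau^{-(j+\lambda)/4}.
\end{equation}
The gradient of a smooth radial function vanishes at the origin. Using \eqref{e:zeta} for two consecutive values of $j$, we therefore get
\begin{equation}\label{e:zeta2}
\abs{\nabla\zeta_\tau}\le C\abs x^\theta\tau^{-(1+\theta)/4},\qquad\abs{\nabla\Delta\zeta_\tau}\le Cr^\beta\abs x^\theta\tau^{-(3+\theta+\beta)/4}.
\end{equation}
Testing \eqref{mildphi} with $\zeta$ and writing $\tau=t-t'$ yields
\begin{equation}\label{dual}
\int_\Omega\varphi(t)\zeta=\int_\Omega\varphi_0\zeta_t+\int_0^t\!\int_\Omega\big(-\chi\sigma\Delta\zeta_\tau-\FF\cdot\nabla\zeta_\tau+\Gp\zeta_\tau\big)\dx\dd t'.
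\end{equation}
Here $\int_\Omega\varphi_0(\zeta_t-\zeta)=\int_0^t\int_\Omega w(0)\Delta\zeta_\tau$. So \eqref{e:phi} follows from \eqref{e:F}, \eqref{e:zeta} and \eqref{e:zeta2} with $r=R$.

Next we replace $\zeta$ by $-\Delta\zeta$ in \eqref{dual} and use $\int_0^t\Delta^2\zeta_\tau\dd\tau=\zeta-\zeta_t$. This gives
\begin{align*}
\int_\Omega(\psi(t)-E(t)\psi(0))\zeta&=\chi\int_\Omega(\sigma_0-\sigma(t))\zeta_t+\chi\int_0^t\!\int_\Omega(\sigma(t')-\sigma(t))\Delta^2\zeta_\tau\dx\dd t'\\
&\quad+\int_0^t\!\int_\Omega\big(\FF\cdot\nabla\Delta\zeta_\tau-\Gp\Delta\zeta_\tau\big)\dx\dd t'.
\end{align*}
By \eqref{e:F}, \eqref{e:mod}, \eqref{e:zeta} and \eqref{e:zeta2}, the right-hand side is bounded by
\[
Cr^\beta\Big(t^{\frac13-\frac{1+\beta}4}+\int_0^t\big(\tau^{\frac13-\frac{5+\beta}4}+\tau^{-\frac{3+\theta+\beta}4}\big)\dd\tau\Big)\le Cr^\beta\big(t^{\frac1{12}-\frac\beta4}+t^{\frac{1-\theta-\beta}4}\big)\le C(rt)^\beta.
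\]
The integral converges because the exponent $\frac13$ in \eqref{e:mod} exceeds $\frac14$. Taking the supremum over $\zeta$ proves \eqref{e:psi}.

\emph{Step 5: closing the argument.} We have $w=\chi\sigma+\psi$, and $\norm{E(t)\psi(0)}_{L^1}$ is bounded in terms of $M$, $\varphi_0$ and $\sigma_b$. Hence \eqref{e:mass}--\eqref{e:psi} give $Y(t)\le C_0+C(\Lambda)t^\beta$, where $C_0\ge Y(0)$ is independent of $\Lambda$ and $\rho_0$. Take $\Lambda=C_0+2$ and $T_0$ with $C(\Lambda)T_0^\beta\le1$. By continuity, $Y$ cannot reach $\Lambda$ at a time $t\le T_0$, $t<T^*$.
\end{proof}

From \eqref{e:point}, \eqref{e:psi} and \eqref{smooth} we obtain the local bounds
\begin{equation}\label{e:local}
\int_{B_r}\big(1+\abs\varphi+\abs{\Psi'(\varphi)}+\abs\vv\big)\dx\le Cr^\beta,\qquad\int_{B_r}\abs{\psi(t)}\dx\le C\big(t^\beta+r^dt^{-d/4}\big).
\end{equation}

\subsection{A continuation criterion}

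\begin{lemma}\label{lem:cont}
In the situation of Proposition \ref{prop}, suppose that $T^*\le T_0$. Then
\[
\vv\notin L^{s_1}(0,T^*;\bm L^{s_2})\quad\text{whenever}\quad\frac2{s_1}+\frac d{s_2}<1.
\]
\end{lemma}

\begin{proof}
Assume the contrary. Choose $\vartheta>0$ with $2/s_1+d/s_2+\vartheta<1$, and let
\[
N:=1+\norm\varphi_{L^\infty}+\norm w_{L^\infty}+\norm\sigma_{C^\vartheta}.
\]
By \eqref{radial}, $\abs{\nabla\varphi}\le C\abs xN$. With \eqref{e:point} this gives $\norm\varphi_{L^\infty}\le C(\ell^{-\nu}+\ell^2N)$ for all $\ell\le R$, and hence $\norm\varphi_{L^\infty}\le CN^{\nu/(2+\nu)}$. As $\nu q<2$, it follows that $\norm{\Psi'(\varphi)}_{L^\infty}\le CN$. Thus all source terms are bounded by $CN$, and $\abs\vv\le C\abs xN$. Using \eqref{e:point} again, we find $\abs\FF\le C\abs x^{1-\nu q}N$. Therefore $\norm\FF_{L^s}\le CN$ for some $s>d$.

We restart \eqref{mild} at a time $t_0<T^*$ and note that $E(\tau)\div\nabla\sigma=\Delta E(\tau)\sigma$. By \eqref{smoothH} and \eqref{smooth}, the latter interpolated between $j=0$ and $j=1$ for $P$,
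\[
N(t)\le C(t_0)+C\int_{t_0}^t\Big(\tau^{-1+\frac\vartheta4}+\tau^{-\frac{3+d/s}4}+\tau^{-\frac{1+\vartheta+d/s_2}2}\norm{\vv(t')}_{\bm L^{s_2}}\Big)N(t')\dd t',\qquad\tau=t-t'.
\]
By H\"older's inequality, the integral of the bracket tends to zero as $t_0\uparrow T^*$, uniformly in $t$. So $N$ is bounded on $[0,T^*)$. Then \eqref{mild} gives
\[
\norm{\nabla\sigma(t)}_{L^\infty}\le C(t_0)+C\int_{t_0}^t\tau^{-1/2}\big(1+\norm{\nabla\sigma(t')}_{L^\infty}\big)\dd t',
\]
and $\nabla\sigma$ is bounded for the same reason. This contradicts Lemma \ref{lem:local}.
\end{proof}

\section{Blow-up}\label{sec:blowup}
We now prove parts (i) and (ii) of Theorem \ref{thm:main}. Let $0<\delta<1$, to be fixed below, and put
\[
r_1:=\eps/\delta,\qquad t_1:=r_1^{7/2},\qquad t_2:=r_1^{3/2}.
\]
In this section the constants $C$ do not depend on $\delta$, $\eps$ or $\rho_0$. The symbol $o(1)$ denotes quantities that tend to zero as $\eps\to0$ for fixed $\delta$, uniformly in $\rho_0$ and in time. We take $\eps$ so small that $t_2\le T_0$. Condition \eqref{dose} implies $\norm{\rho_0^-}_{L^1}\le2\delta$. So by \eqref{e:mass}, for $t\le t_2$ with $t<T^*$,
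\begin{equation}\label{b:mass}
\norm{\rho^+(t)}_{L^1}\le M+\delta+o(1),\qquad\norm{\rho^-(t)}_{L^1}\le2\delta+o(1).
\end{equation}

\subsection{The dose activates the source}
After the short time $t_1$, only a small part of the dose lies in the region where (A4) gives no information.

\begin{lemma}\label{lem:active}
For $t\in[t_1,t_2]$ with $t<T^*$, and for $0<r\le r_1$,
\begin{equation}\label{b:v}
\omega r^{d-1}v(r,t)\le-a\mathcal M(r,t)+C\delta+o(1),\qquad\text{where }\ \mathcal M(r,t):=\int_{B_r}\rho^+(t)\dx.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and let $r_2:=\delta t^{1/4}$. Then $r_2=o(1)$ and $r_2/r_1\ge\delta r_1^{-1/8}\to\infty$. By \eqref{e:local} and \eqref{b:mass},
\begin{equation}\label{b:e}
e:=\int_{B_{r_2}}\big(1+\abs\varphi+\abs\mu+\abs\psi+\rho^-\big)\dx\le C\delta+o(1).
\end{equation}
We first show that
\begin{equation}\label{b:I}
I:=\int_{B_{r_1}\cap\{\varphi<L\}}\rho^+\dx\le C\delta+o(1).
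\end{equation}
For a smooth non-increasing function $g$,
\[
\int_{B_r}g(\varphi)w\dx=-\omega r^{d-1}g(\varphi)\varphi_r+\int_{B_r}g'(\varphi)\abs{\nabla\varphi}^2\dx\le-\omega r^{d-1}g(\varphi)\varphi_r.
\]
Let $g$ increase to the indicator function of $(-\infty,L)$, and put $z:=(L-\varphi)^+$. Since $w=\chi(\sigma_b+\rho)+\psi$, we obtain for a.e. $r\in(r_1,r_2)$
\[
\omega r^{d-1}z_r\ge\int_{B_r\cap\{\varphi<L\}}w\dx\ge\chi I-Ce.
\]
We integrate this inequality, using $z(r_1)\ge0$ and $\int_{r_1}^{r_2}r^{1-d}\dd r\ge r_2^{2-d}\log(r_2/r_1)$. The result is
\begin{equation}\label{b:kato}
\chi I\le Ce+\frac{\omega r_2^{d-2}z(r_2)}{\log(r_2/r_1)}.
\end{equation}
By \eqref{e:phi}, the mean of $\abs\varphi$ over $B_{2r_2}\setminus B_{r_2}$ is at most $C+Ct^{1/2}r_2^{-d}\le C\delta^{-2}r_2^{2-d}$. By \eqref{e:point}, the oscillation of $\varphi$ on this annulus is at most $Cr_2^{2-d}$. Hence $r_2^{d-2}z(r_2)\le C\delta^{-2}$, the last term in \eqref{b:kato} is $o(1)$, and \eqref{b:I} follows.

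Next, we have the pointwise inequality
\[
\gamma\le-a\rho^++C\big(1+\abs\varphi+\abs\mu+\rho^-+\rho^+\mathbf 1_{\{\varphi<L\}}\big).
\]
Where $\varphi\ge L$ and $\sigma\ge0$ it follows from (A4). Elsewhere it follows from (A3), since $\rho^+\le\abs{\sigma_b}$ if $\sigma<0$. We integrate it over $B_r$. The term containing $\kappa$ in \eqref{Gv} contributes $O(r^d)$ by \eqref{e:point}. Thus \eqref{radial}, \eqref{b:e} and \eqref{b:I} give \eqref{b:v}.
\end{proof}

\subsection{A local moment inequality}
Let $\xi:=(\abs x/r_1)^d$ and $\zeta:=((1-\xi)^+)^2$. Then $\zeta\in W^{2,\infty}$ has compact support, and in $B_{r_1}$
\[
\zeta_r=-\frac{2d\,r^{d-1}}{r_1^d}(1-\xi),\qquad-\frac{4d(d-1)}{r_1^2}\le\Delta\zeta\le\frac C{r_1^2}.
\]
In particular $\abs{\vv\cdot\nabla\zeta}\le Cr_1^{-d}$, by \eqref{e:point}. The moment $y(t):=\int_\Omega\rho(t)\zeta\dx$ satisfies
\begin{equation}\label{b:y}
y'=\int_\Omega\rho(D\Delta\zeta+\vv\cdot\nabla\zeta)+H\zeta\dx,
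\end{equation}
so that $\abs{y'}\le Cr_1^{-d}$. As $1-\zeta\le2\delta^d$ on $B_\eps$, condition \eqref{dose} gives $y(0)\ge M-C\delta$. We may assume $T^*>t_1$, since otherwise (i) holds. Because $t_1r_1^{-d}=o(1)$, we then have
\begin{equation}\label{b:y1}
y(t_1)\ge M-C_1\delta
\end{equation}
for small $\eps$, with a constant $C_1$ independent of $\delta$.

Now let $t\in[t_1,t_2]$, $t<T^*$, and regard $\mathcal M$ as a function of $\xi\in[0,1]$. Integration by parts gives
\[
\int_{B_{r_1}}(1-\xi)\mathcal M\rho^+\dx=\int_0^1(1-\xi)\dd\frac{\mathcal M^2}2=\frac12\int_0^1\mathcal M^2\dd\xi.
\]
Since $\mathcal M$ is non-decreasing and $2(1-\xi)$ is decreasing with mean one, Chebyshev's integral inequality gives
\[
y\le\int_0^1(1-\xi)^2\dd\mathcal M=\int_0^12(1-\xi)\mathcal M\dd\xi\le\int_0^1\mathcal M\dd\xi\le\Big(\int_0^1\mathcal M^2\dd\xi\Big)^{1/2}.
\]
We insert \eqref{b:v} into the part of \eqref{b:y} that contains $\rho^+$, and we use \eqref{b:mass} for the part that contains $\rho^-$. This leads to
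\begin{equation}\label{b:ode}
r_1^dy'\ge\frac{da}\omega(y^+)^2-4d(d-1)DMr_1^{d-2}-C\delta-o(1).
\end{equation}
Define
\[
c_*:=\frac a\pi M^2-8DM\quad\text{if }d=2,\qquad c_*:=\frac{3a}{4\pi}M^2\quad\text{if }d=3.
\]
The hypothesis on $M$ says that $c_*>0$. We fix first $\delta$ and then $\eps_0$ so small that the right-hand side of \eqref{b:ode} is at least $c_*/2$ whenever $y\ge M-C_1\delta$. By \eqref{b:y1},
\[
y(t)\ge M-C_1\delta+\tfrac12c_*r_1^{-d}(t-t_1)\qquad\text{for }t_1\le t<\min\{t_2,T^*\}.
\]
On the other hand $y\le M+2$, by \eqref{b:mass}. Hence $\min\{t_2,T^*\}\le t_1+Cr_1^d$, which is less than $t_2$ for small $\eps$. It follows that $T^*\le C\delta^{-d}\eps^d$ and $T^*\le T_0$. This proves (i).

If $\div\vv$ were bounded in $L^s$ for some $s\in(d/2,d)$, then \eqref{radial} would give $\abs\vv\le C\abs x^{1-d/s}$. So $\vv$ would be bounded in $\bm L^{s_2}$ for some $s_2>d$, contrary to Lemma \ref{lem:cont}. This proves (ii).\qed

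\section{Non-existence of weak solutions}\label{sec:unique}

\subsection{Weak-strong uniqueness}\label{sec:ws}
In this subsection no symmetry is assumed. For a weak solution, (A3) gives $\Gv\in L^2(L^6)$. The convection terms cannot be tested with the solution directly, so we first renormalise them in the manner of \cite{DL}.

\begin{lemma}\label{lem:chain}
Let $\vv$ be the velocity of a weak solution. Let $u\in L^\infty(L^2)\cap L^2(H^1)$ solve $\pd_tu+\div(u\vv)=f$, $u(0)=0$, weakly as in Definition \ref{def}, with $f\in L^2((H^1)^*)$. Then for a.e. $t$
\[
\frac12\norm{u(t)}_{L^2}^2=\int_0^t\Big(\langle f,u\rangle-\frac12\int_\Omega\Gv u^2\dx\Big).
\]
\end{lemma}

\begin{proof}
We have $\pd_tu=f-g$ with $g:=\vv\cdot\nabla u+\Gv u\in L^1(Q)$. Let $T_k$ be the truncation at height $k$, and let $\Phi_k(z):=\int_0^zT_k$. The Neumann heat semigroup $J_\epsilon$ is strongly continuous on $H^1$, $(H^1)^*$ and $L^1$. We apply it to the equation and test with $T_k(J_\epsilon u)$.

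As $\epsilon\to0$ along a subsequence, $T_k(J_\epsilon u)\to T_k(u)$ in $L^2(H^1)$, and also boundedly a.e. Hence
\[
\int_\Omega\Phi_k(u(t))\dx=\int_0^t\Big(\langle f,T_k(u)\rangle-\int_\Omega\Gv\big(uT_k(u)-\Phi_k(u)\big)\dx\Big).
\]
Here we used $\int_\Omega\vv\cdot\nabla\Phi_k(u)=-\int_\Omega\Gv\Phi_k(u)$, which holds because $\Phi_k(u)\in H^1$. Finally,
\begin{equation}\label{u:cubic}
\int_\Omega\abs\Gv u^2\dx\le C\norm\Gv_{L^6}\norm u_{L^2}^{3/2}\norm u_{H^1}^{1/2}\in L^1(0,T),
\end{equation}
so we may let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We mark the regular solution with a hat and differences with a tilde, so that $\tilde\varphi=\varphi-\hat\varphi$ and so on. Put
\[
X^2:=\norm{\tilde\varphi}_{L^2}^2+\norm{\tilde\sigma}_{L^2}^2,\qquad Z^2:=\norm{\tilde\varphi}_{H^2}^2+\norm{\tilde\sigma}_{H^1}^2.
\]
Since $\varphi\in L^\infty(H^1)$, condition (A2) gives
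\[
\norm{\tilde\mu-\tilde w}_{L^2}\le C\norm{1+\abs\varphi^q}_{L^3}\norm{\tilde\varphi}_{L^6}+\chi\norm{\tilde\sigma}_{L^2}\le CX^{1/2}Z^{1/2}.
\]
A locally Lipschitz function $\mathcal F$ of linear growth satisfies $\abs{\mathcal F(z)-\mathcal F(\hat z)}\le C\abs{z-\hat z}$ for all $z$ and all $\hat z$ in a bounded set. As $(\hat\varphi,\hat\mu,\hat\sigma)$ is bounded, the differences of all source terms are at most $CZ$ in $L^2$.

We write $\varphi\vv-\hat\varphi\hat\vv=\tilde\varphi\vv+\hat\varphi\tilde\vv$, and likewise for $\sigma$. Then we apply Lemma \ref{lem:chain} to $\tilde\varphi$ and to $\tilde\sigma$. We use the identities
\[
\int_\Omega\nabla\tilde\mu\cdot\nabla\tilde\varphi=\int_\Omega\tilde\mu\tilde w,\qquad\int_\Omega\nabla\tilde\varphi\cdot\nabla\tilde\sigma=\int_\Omega\tilde w\tilde\sigma,
\]
together with \eqref{u:cubic} and elliptic regularity, and we drop the non-negative boundary term. This gives, for some $c>0$,
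\begin{equation}\label{u:main}
\frac12\frac{\mathrm d}{\mathrm dt}X^2+cZ^2\le CX^{1/2}Z^{3/2}+C\norm\Gv_{L^6}X^{3/2}Z^{1/2}+\Big|\int_\Omega\tilde\vv\cdot\bm G\dx\Big|,
\end{equation}
where $\bm G:=\tilde\varphi\nabla\hat\varphi+\tilde\sigma\nabla\hat\sigma$. Note that $\norm{\bm G}_{\bm L^2}\le CX$ and $\norm{\bm G}_{\bm L^6}\le CZ$.

Let $\mathbb P$ be the Helmholtz projection, which is bounded on $\bm L^2$ and $\bm L^6$, and let $\Delta_N$ be the Neumann Laplacian. Since $(\mu+\chi\sigma)\nabla\varphi=\nabla\Psi(\varphi)+w\nabla\varphi$, Darcy's law gives $\vv=\nabla\Delta_N^{-1}\Gv+K\mathbb P(w\nabla\varphi)$. Thus $\tilde\vv=\bm V_1+\bm V_2$, where
\[
\bm V_1:=\nabla\Delta_N^{-1}\tilde\Gamma_{\vv}+K\mathbb P(\tilde w\nabla\hat\varphi+\hat w\nabla\tilde\varphi),\qquad\bm V_2:=K\mathbb P(\tilde w\nabla\tilde\varphi).
\]
We have $\norm{\bm V_1}_{\bm L^2}\le CZ$, so $\bm V_1$ contributes at most $CXZ$ to \eqref{u:main}. It also follows that $\bm V_2=\tilde\vv-\bm V_1\in L^2(\bm L^2)$. We estimate the contribution of $\bm V_2$ in two ways:
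\begin{align*}
\Big|\int_\Omega\bm V_2\cdot\bm G\dx\Big|&\le C\norm{\bm V_2}_{\bm L^2}X,\\
\Big|\int_\Omega\bm V_2\cdot\bm G\dx\Big|&\le K\norm{\tilde w}_{L^2}\norm{\nabla\tilde\varphi}_{\bm L^3}\norm{\mathbb P\bm G}_{\bm L^6}\le CX^{1/4}Z^{11/4}.
\end{align*}
The second line uses $\norm{\nabla\tilde\varphi}_{\bm L^3}\le C\norm{\tilde\varphi}_{L^2}^{1/4}\norm{\tilde\varphi}_{H^2}^{3/4}$. The geometric mean of the two bounds is $C\norm{\bm V_2}_{\bm L^2}^{1/2}X^{5/8}Z^{11/8}$, which is of degree two in $(X,Z)$. Young's inequality now turns \eqref{u:main} into
\[
\frac{\mathrm d}{\mathrm dt}X^2\le C\big(1+\norm\Gv_{L^6}^{4/3}+\norm{\bm V_2}_{\bm L^2}^{8/5}\big)X^2.
\]
The coefficient is integrable in time and $X(0)=0$. Hence $X\equiv0$, and then $\mu$ and $\vv$ agree as well.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Suppose that there is a weak solution on $(0,T)$ with $T\ge T^*$. By Theorem \ref{thm:unique} it agrees with the radial solution on $(0,T^*)$. The radial solution therefore has the regularity listed in Definition \ref{def} on all of $(0,T^*)$. By the Gagliardo--Nirenberg inequality and (A2),
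\begin{gather*}
\norm w_{L^4}\le C\norm\varphi_{H^1}^{1/8}\norm\varphi_{H^3}^{7/8},\qquad\norm\sigma_{L^4}\le C\norm\sigma_{L^2}^{1/4}\norm\sigma_{H^1}^{3/4},\\
\norm{\Psi'(\varphi)}_{L^4}\le C\big(1+\norm\varphi_{H^3}^{3/8}\big),
\end{gather*}
where the last constant depends on $\norm\varphi_{L^\infty(H^1)}$. Hence $\mu$, $\sigma$ and $\Gv$ belong to $L^{16/7}(0,T^*;L^4)$. By \eqref{radial}, $\vv\in L^{16/7}(0,T^*;\bm L^\infty)$. This contradicts Lemma \ref{lem:cont} and proves (iii).\qed

\section{The critical mass in two dimensions}\label{sec:2D}
Both parts of Theorem \ref{thm:2D} follow from the next lemma. We prove it by comparison for the cumulative mass, as is customary for the radial Keller--Segel equation \cite{JL,BKLN}.

\begin{lemma}\label{lem:quant}
Let $d=2$ and let $\bar a$ be as in Theorem \ref{thm:2D}. In the situation of Proposition \ref{prop}, suppose that $T^*\le T_0$. Then
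\[
M_*:=\lim_{r\to0}\limsup_{t\uparrow T^*}\int_{B_r}\abs{\rho(t)}\dx\ge\frac{8\pi D}{\bar a}.
\]
\end{lemma}

\begin{proof}
Here the constants may depend on $\rho_0$. Since $\psi(0)$ is bounded, \eqref{e:psi} and the first bound in \eqref{e:local} give
\begin{equation}\label{q:morrey}
\int_{B_r}\big(1+\abs\varphi+\abs\mu+\abs\psi+\abs\vv\big)\dx\le Cr^\beta\qquad\text{for }t<T^*.
\end{equation}
Let $u:=j(\rho)$, where $j(z):=\sqrt{1+z^2}$, and put $U(r,t):=\int_{B_r}u\dx$. By \eqref{rho},
\[
\pd_tu+\div(u\vv)=D\Delta u-Dj''(\rho)\abs{\nabla\rho}^2+j'(\rho)H+\Gv/u.
\]
We integrate this over $B_r$. By Lemma \ref{lem:local}, $U$ is $C^2$ in $r$ and $C^1$ in $t$ for $r,t>0$. By \eqref{q:morrey},
\[
\int_{B_r}\abs\Gv\dx\le\bar aU+Cr^\beta,\qquad\int_{B_r}\abs H\dx\le C(U+r^\beta).
\]
Using \eqref{radial}, we obtain for some constant $C_1$
\begin{equation}\label{q:sub}
\mathcal LU:=\pd_tU-D\Big(U_{rr}-\frac{U_r}r\Big)-\frac{\bar aU+C_1r^\beta}{2\pi r}U_r-C_1(U+r^\beta)\le0.
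\end{equation}

Suppose that $M_*<m_0<m_1<8\pi D/\bar a$. Choose $k\in(1,2)$ with $\bar am_1<2\pi D(2+k)$. The expression
\[
\mathcal B:=D(k-2-2kW)+\frac{\bar amW+C_1r^\beta}{2\pi}
\]
is affine in $W$. For $r=0$ and $m\le m_1$ it is negative at $W=0$ and at $W=1$. Hence there are $c>0$ and $r_*<\min\{1,R\}$ such that $\mathcal B\le-c$ for $W\in[0,1]$, $m\le m_1$ and $r\le r_*$. Decreasing $r_*$, we may also assume that $\limsup_{t\uparrow T^*}U(r_*,t)<m_0$.

Let $C_2:=4C_1(m_1+1)$ and $m(t):=m_0+C_2(t-t_0)$. We take $t_0$ so close to $T^*$ that $m\le m_1$ and $U(r_*,\cdot)\le m_0'<m_0$ on $[t_0,T^*)$. For $\lambda>0$ define
\[
W:=\frac{r^k}{\lambda+r^k},\qquad\overline U:=m(t)W.
\]
Since $rW_r=kW(1-W)$, a direct computation gives, for $0<r\le r_*$,
\[
\mathcal L\overline U=C_2W-\frac{mkW(1-W)}{r^2}\mathcal B-C_1(mW+r^\beta)\ge C_2W+cm_0\frac{W(1-W)}{r^2}-C_1(m_1+1).
\]
This is positive where $W\ge\frac12$. Where $W<\frac12$ we have $W(1-W)r^{-2}\ge1/(4\lambda)$, so it is positive there too if $\lambda$ is small.

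We have $U(r,t_0)\le\min\{m_0',Cr^2\}$ for $r\le r_*$. So for small $\lambda$ we also have $U<\overline U$ at $t=t_0$, $0<r\le r_*$, and on $r=r_*$. On compact subintervals of $[t_0,T^*)$ the inequality $U<\overline U$ holds near $r=0$, because $U=O(r^2)$ there and $k<2$.

If $U$ reached $\overline U$ for a first time, it would therefore do so at a point with $0<r<r_*$. At that point $\mathcal LU\ge\mathcal L\overline U>0$, contrary to \eqref{q:sub}. Thus $U\le m_1r^k/\lambda$ for $r\le r_*$ and $t_0\le t<T^*$. By \eqref{radial}, $\abs\vv\le C\abs x^{\beta-1}$. So $\vv$ is bounded in $\bm L^{s_2}$ for some $s_2>2$, which contradicts Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2D}]
For (i), choose $T_1\le T_0$ so small that \eqref{e:mass} keeps $\norm{\rho(t)}_{L^1}$ below a number less than $8\pi D/\bar a$ for $t\le T_1$. Then Lemma \ref{lem:quant} excludes $T^*\le T_1$.

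The first claim of (ii) is Lemma \ref{lem:quant}, since $\sigma_b$ is bounded. For the second, put $M_c:=8\pi D/\bar a$. By \eqref{b:mass} we may assume that $\norm{\rho^-}_{L^1}\le M_c/8$ on $[0,T^*)$. Given $\ell>0$, there are times $t$ arbitrarily close to $T^*$ with $\int_{B_\ell}\abs{\rho(t)}\dx\ge3M_c/4$. At these times $\int_{B_r}\rho\dx\ge M_c/2$ for all $r\ge\ell$. By \eqref{radial} and \eqref{q:morrey},
\[
-2\pi r\varphi_r=\int_{B_r}(\chi\sigma+\psi)\dx\ge\tfrac12\chi M_c-Cr^\beta\qquad\text{for }\ell\le r\le R.
\]
Since $\varphi(R,t)$ is bounded by \eqref{e:point}, integration gives
\[
\varphi(\ell,t)\ge\frac{\chi M_c}{4\pi}\log\frac R\ell-C.
\]
As $\ell$ is arbitrary, the claim follows.
\end{proof}

\section{Discussion}\label{sec:Discussion}\label{sec:disc}

\paragraph{Other flow laws.}
The radial velocity is a gradient, it vanishes on $\pd\Omega$, and it is determined by its divergence. A viscous term with constant coefficients is then a multiple of $\nabla\div\vv$ and can be absorbed into the pressure. The solutions of Theorem \ref{thm:main} therefore also solve the Brinkman and Stokes versions of the model with the no-slip condition, and they blow up in the same way. For these versions too, a bound on the volume source of the kind assumed in \cite{EG,KS} cannot be relaxed to linear growth without losing global regular solutions.

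\paragraph{Cases that remain open.}
We do not decide the case of \eqref{law1} with $\alpha\lambda_p>0$. There a loss of volume at an unbounded rate requires large negative values of $\sigma$. The argument of Lemma \ref{lem:active} suggests that these push $\varphi$ below $-1$ and switch the source off, but we have no proof of global existence.

The quartic potential in three dimensions is the borderline case of (A2) and is not covered. The bound $\abs\varphi\le C/\abs x$ then just fails to control $\Psi'(\varphi)$ in $L^1$.

Finally, our blow-up solutions are radial, so the solenoidal part of the Darcy flow vanishes along them. We do not know whether the blow-up is stable under non-radial perturbations of the data. For the same reason, our results do not decide whether smooth solutions in three dimensions are global when the volume source is prescribed.

\end{document}
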